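\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\cpl}{\mathsf{c}}
\newcommand{\es}{\varnothing}
\newcommand{\tb}{\tilde{b}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\Gzp}{\mathrm{Gzp}}

\begin{document}

\title[Pentagons in associahedra and permutohedra]
{Pentagons and sublattices of associahedra and permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1994, Geyer conjectured that all finite bounded lattices occur as
sublattices of Tamari lattices. Santocanale and Wehrung refuted this in 2011.
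They also showed that the lattice $\sB(m,n)$, a Boolean lattice of rank $m+n$
with one point of rank $m$ doubled, is a sublattice of a Tamari lattice exactly
when $\min\set{m,n}\leq1$, and of a permutohedron exactly when
$\min\set{m,n}\leq2$.

We give short elementary proofs of their results. Both thresholds come from one
lemma about pentagons in the weak order, and they count the letters standing
next to a two-letter factor of a permutation. No subdirect decomposition,
join-dependency relation, splitting identity, or machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The permutations of $N$ letters, with the weak order, form a lattice $\sP(N)$,
the \emph{permutohedron} (Guilbaud and Rosenstiehl~\cite{GuRo}). It contains
the \emph{Tamari lattice} $\sA(N)$ as a sublattice. A finite lattice is
\emph{bounded}, in the sense of McKenzie, if and only if it can be built from
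the one-element lattice by successively doubling intervals (cf. Freese,
Je\v{z}ek, and Nation~\cite[Chapter~II]{FJN}). Urquhart~\cite{Urq} proved that
$\sA(N)$ is bounded, and Caspard~\cite{Casp} did the same for $\sP(N)$.
Geyer~\cite{Geyer} conjectured that boundedness is the only obstruction to
embedding a finite lattice into a Tamari lattice.

The conjecture was refuted by Santocanale and Wehrung~\cite{SW13}. Their work
involves an infinite family of identities, which they named the \emph{Gazpacho
identities}, and the bounded lattices $\sB(m,n)$ that result from doubling a
point of rank~$m$ in the Boolean lattice of rank $m+n$. Their main results,
which we shall prove again here, are the following.
\begin{enumerate}
\item \emph{All Gazpacho identities hold in all Tamari lattices, whereas each
of the bounded lattices $\sP(4)$ and $\sB(2,2)$ violates one of them}
(Theorem~\ref{T:Gzp} and Corollary~\ref{C:Geyer}).
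\item \emph{Some Tamari lattice contains a copy of $\sB(m,n)$ if and only if
$\min\set{m,n}\leq1$; some permutohedron does if and only if
$\min\set{m,n}\leq2$} (Theorem~\ref{T:Main}).
\item \emph{Some sublattice of $\sP(12)$ maps homomorphically onto $\sB(3,3)$}
(Theorem~\ref{T:12}).
\end{enumerate}

The hardest of these statements is that no permutohedron contains $\sB(3,3)$;
by~(3), no identity can detect this. The proof in~\cite{SW13} starts from the
join-irreducible elements of $\sP(N)$ and their join-dependency relation. It
decomposes $\sP(N)$ subdirectly into Reading's Cambrian lattices~\cite{Read},
moves the embedding into one factor, dualizes it into a ``polarized measure'',
and compares three normalized subdivisions by means of four further lemmas. We
know of no earlier proof that avoids this decomposition.

Our main contribution is Section~\ref{S:Pent}, which replaces all of this by a
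direct argument on words. In a minimal counterexample, the two copies of the
doubled point are sent to permutations of the form
\[
 \cdots\ l\ 1\ N\ r\ \cdots\qquad\text{and}\qquad\cdots\ l\ N\ 1\ r\ \cdots\,.
\]
Lemma~\ref{L:Pent} says that at the bottom or at the top of any pentagon with
this critical edge, $l$ or $r$ has moved past $1$ or $N$. The lattice
$\sB(m,n)$ has $mn$ such pentagons, one for each choice among $m$ bottoms and
$n$ tops, and each of $l$, $r$ accounts for at most one bottom and one top.
Hence $m\leq2$ or $n\leq2$. In a Tamari lattice there is no letter~$r$, so
$m\leq1$ or $n\leq1$. This argument uses only Section~\ref{S:Basic}, and it
refutes Geyer's conjecture by itself.

The remaining sections keep the identities and the examples of~\cite{SW13}
and simplify their verification. Section~\ref{S:Gzp} is a shortening of the
original argument. In Section~\ref{S:Emb}, one formula gives both families of
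embeddings. In Section~\ref{S:12}, the six permutations that Santocanale and
Wehrung found by computer are checked by hand.

\section{Basic notation and concepts}\label{S:Basic}

We write $[N]=\set{1,\dots,N}$. For a finite chain $C$, let $\sP(C)$ consist of
the subsets $c$ of $\setm{(u,v)\in C^2}{u<v}$ such that both $c$ and its
complement $c^\cpl$ are transitive, ordered by inclusion; put
$\sP(N)=\sP([N])$. We take two classical facts from~\cite{GuRo}.
\begin{itemize}
\item The elements of $\sP(C)$ correspond bijectively to the words using each
letter of $C$ exactly once. For $u<v$, the pair $(u,v)$ lies in $c$ if and only
if $v$ precedes $u$ in the word of $c$.
\item $\sP(C)$ is a lattice, where $c\vee d$ is the transitive closure of
$c\cup d$.
\end{itemize}
Thus $(u,v)\in c\vee d$ if and only if there is a \emph{path}
$u=u_0<\dots<u_k=v$ whose \emph{steps} $(u_i,u_{i+1})$ all lie in $c\cup d$. We
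write $u\go{c}v$ to mean that $u=v$ or $(u,v)\in c$. The map $c\mapsto c^\cpl$
is a dual automorphism, and it reverses words. Restriction to an interval of
$C$ preserves joins and commutes with complementation, so it is a lattice
homomorphism.

For $U\subseteq C$, let $\sA_U(C)$ consist of the transitive sets $c$ such that
\begin{equation}\label{Eq:U}
 u<v<w\text{ and }(u,w)\in c\quad\Longrightarrow\quad
 \begin{cases}(u,v)\in c&\text{if }v\in U\,,\\
 (v,w)\in c&\text{if }v\notin U\,.\end{cases}
\end{equation}
Condition~\eqref{Eq:U} makes $c^\cpl$ transitive. It passes to unions, to
intersections, and to transitive closures (apply it to the step that jumps over
$v$, if there is one). Hence $\sA_U(C)$ is a sublattice of $\sP(C)$ in which
meets are intersections. These lattices are the Cambrian lattices of type~A.
The case $U=C$ is the Tamari lattice $\sA(C)$, essentially as described by
Huang and Tamari~\cite{HuTa}; we again write $N$ for $[N]$. Restriction to an
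interval $C'$ maps $\sA(C)$ into $\sA(C')$. Tamari lattices are self-dual, by
the mirror symmetry of bracketings.

Let $I$ and $J$ be disjoint sets with $m$ and $n$ elements. The lattice
$\sB(m,n)$ consists of the subsets of $I\cup J$ and of one more element $p$,
where $S<p$ means $S\subseteq I$, and $p<S$ means $I\subsetneq S$. The join of
two sets is their union. Their meet is their intersection, unless both lie
above $p$ and intersect in $I$, in which case it is $p$. Moreover,
$S\vee p=S\cup I$ unless $S<p$, and $S\wedge p=S\cap I$ unless $S>p$.

The lattice $\sB(m,n)$ is isomorphic to an interval of $\sB(m+1,n)$, and to one
of $\sB(m,n+1)$. It is dually isomorphic to $\sB(n,m)$: send $I$ to the extra
element, $p$ to~$J$, and every other set to its complement.

\begin{lemma}\label{L:Join}
An order-preserving map $f$ from $\sB(m,n)$ to a lattice preserves all binary
joins as soon as it preserves those of $\sB(m,n)\setminus\set{p}$. Dually, it
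preserves all binary meets as soon as it preserves those of
$\sB(m,n)\setminus\set{I}$.
\end{lemma}

\begin{proof}
If $S\nleq p$, then $f(S\vee p)=f(S)\vee f(I)\leq f(S)\vee f(p)$. Everything
else follows from monotonicity and duality.
\end{proof}

\section{The Gazpacho identities}\label{S:Gzp}

This section is devoted to statement~(1). Fix $d\geq2$ and positive integers
$m_1,\dots,m_d$. From variables $a_{i,j}$ and $b_i$, where $i\in[d]$ and
$j\in[m_i]$, form the terms
\[
 b=\bigvee_ib_i\,,\qquad c_i=b_i\vee\bigvee_ja_{i,j}\,,\qquad
 \tb_i=b\wedge c_i\,.
\]
Given a permutation $\sigma$ of $[d]$ and $\tau\in\prod_i[m_i]$, abbreviate
$g_i=a_{\sigma(i),\tau\sigma(i)}$ and define, successively for
$i=d,d-1,\dots,2$,
\[
 f_i^{\sigma,\tau}=c_{\sigma(i)}\wedge(g_i\vee\tb_{\sigma(1)})\wedge
 \bigwedge_{i<j\leq d}(g_i\vee f_j^{\sigma,\tau})\,.
\]
The identity $\Gzp(m_1,\dots,m_d)$ of~\cite[Section~7]{SW13} reads
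\begin{equation}\label{Eq:Gzp}
 \bigwedge_ic_i\ \leq\ \Bigl(\bigwedge_i\tb_i\Bigr)\vee
 \bigvee_{\sigma,\tau}f_2^{\sigma,\tau}\,.
\end{equation}
The following proof is that of~\cite{SW13}, except that the point $z$ is chosen
before the paths. This removes the need to analyze their last steps.

\begin{theorem}\label{T:Gzp}
The identity~\eqref{Eq:Gzp} holds in $\sA(N)$, for all $N$.
\end{theorem}

\begin{proof}
Evaluate the variables in $\sA(N)$, and let $e$ and $f$ be the left and right
sides of~\eqref{Eq:Gzp}. We show by induction on $y-x$ that $x\go{e}y$ implies
$x\go{f}y$. Let $z\in[x,y]$ be least such that $z\go{\tb_h}y$ for some $h$. If
$z=x$ we are done, as $b\wedge e=\bigwedge_i\tb_i\leq f$.

Otherwise, for each $i$, take a path from $x$ to $y$ with steps in the joinands
of $c_i$, and let $s_i$ be its last point below $z$. Then $(s_i,y)\in c_i$, and
by~\eqref{Eq:U} the pair $(s_i,z)$ lies in one of those joinands. If it lay in
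$b_i$, we would get $(s_i,y)\in b\wedge c_i=\tb_i$, against the choice of $z$.
So it lies in some $a_{i,\tau(i)}$.

Choose $\sigma$ with $\sigma(1)=h$ such that the points $t_i=s_{\sigma(i)}$
satisfy $t_2\leq\dots\leq t_d$. For $2\leq i\leq j\leq d$, we have
\[
 t_i\go{c_{\sigma(i)}}y\,,\qquad t_i\go{g_i}z\go{\tb_{\sigma(1)}}y\,,
 \qquad t_i\go{g_i}t_j\,,
\]
the last by~\eqref{Eq:U}. Hence $(t_i,y)\in f_i^{\sigma,\tau}$ for
$i=d,\dots,2$ in turn, and so $t_2\go{f}y$. Finally, $x\go{e}t_2$
by~\eqref{Eq:U}, so $x\go{f}t_2$ by the induction hypothesis.
\end{proof}

\begin{corollary}\label{C:Geyer}
The identity $\Gzp(2,2)$ fails in $\sB(2,2)$, and $\Gzp(1,1)$ fails in
$\sA_{\set{3}}(4)$, hence in $\sP(4)$. None of these bounded lattices embeds
into a Tamari lattice.
\end{corollary}

\begin{proof}
In $\sB(2,2)$, with $I=\set{\alpha_1,\alpha_2}$ and $J=\set{\beta_1,\beta_2}$,
take $a_{i,j}=\set{\alpha_j}$ and $b_i=\set{\beta_i}$; then
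$c_i=I\cup\set{\beta_i}$. In $\sA_{\set{3}}(4)$, writing $uv$ for $(u,v)$, take
\[
 a_{1,1}=\set{13,23}\,,\quad a_{2,1}=\set{23,24}\,,\quad
 b_1=\set{34}\,,\quad b_2=\set{12}\,;
\]
then $c_i=b_{3-i}^\cpl$. In both cases the joins $b_1\vee b_2$ and
$a_{i,j}\vee b_{3-i}$ are unions, so $\tb_i=b_i$ and
$c_i\wedge(a_{i,j}\vee\tb_{3-i})=a_{i,j}$. The right side of~\eqref{Eq:Gzp} is
therefore $I$ in the first case and $\set{13,23,24}$ in the second. The left
side is $p$ and $\set{13,14,23,24}$, respectively.
\end{proof}

The other Cambrian counterexample of~\cite{SW13}, namely $\sA_{\set{2}}(4)$, is
the dual of $\sA_{\set{3}}(4)$ (Reading~\cite[Theorem~3.5]{Read}), so it is
excluded by the self-duality of Tamari lattices.

\section{Embeddings of $\sB(m,1)$ and $\sB(m,2)$}\label{S:Emb}

We turn to the positive half of statement~(2). The map $\nu$ below is a closed
form of the measure constructed in~\cite[Section~10]{SW13}.

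\begin{proposition}\label{P:Emb}
For each $m\geq1$, there are lattice embeddings
$\sB(m,2)\hookrightarrow\sP(2m+2)$ and $\sB(m,1)\hookrightarrow\sA(m+2)$.
\end{proposition}

\begin{proof}
Put $M=m+1$, $I=[m]$, $J=\set{-M,M}$, and $C=\set{\pm1,\dots,\pm M}$. Set
$R_{\pm u}=[u]$ for $u\in[m]$, and $R_{\pm M}=I\cup\set{\pm M}$ with matching
signs. For $u<v$ in $C$ and $c\in\sB(m,2)$, define
\[
 \nu(u,v)=\begin{cases}R_u\mathbin{\triangle}R_v&\text{if }uv>0\,,\\
 R_u\wedge R_v&\text{if }uv<0\,,\end{cases}
 \qquad\varphi(c)=\setm{(u,v)}{\nu(u,v)\leq c}\,,
\]
where $\triangle$ is symmetric difference. Note that $R_u\wedge R_v$ is $R_u$
or $R_v$, except for $R_{-M}\wedge R_M=p$. The construction is symmetric under
$(u,v)\mapsto(-v,-u)$ combined with the exchange of the two elements of $J$.

If $u<v<w$ and $v>0$, then
\[
 \nu(u,v)\leq\nu(u,w)\leq\nu(u,v)\vee\nu(v,w)\,.
\]
This is clear if $u>0$. If $-v\leq u<0$, the first two terms equal $R_u$. If
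$u<-v$, the three terms are $R_v$, $R_u\wedge R_w$, and $R_w$. By these
inequalities and their mirror images, $\varphi$ maps into $\sA_{[M]}(C)$. It
obviously preserves meets. It is one-to-one because the values of $\nu$ include
$p$ and all singletons, and every element is a join of such values.

For joins, by Lemma~\ref{L:Join}, it suffices to show that whenever
$\nu(u,v)\leq S$ for a set $S$, some path from $u$ to $v$ has all its steps
sent by $\nu$ to singletons contained in $S$. If $uv>0$, take unit steps. If
$u<0<v$, then $R_v\subseteq S$ or $R_u\subseteq S$. Take the path
$u,1,2,\dots,v$ in the first case, and $u,u+1,\dots,-1,v$ in the second. This
gives the first embedding.

For the second, use the same formula on the chain $C'=\set{-M,1,\dots,M}$ and
the interval $[\es,R_M]\cong\sB(m,1)$. All interior points of $C'$ are
positive, so the values lie in $\sA(C')$. On $C'$, the map $\nu$ takes the
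values $p,\set{1},\dots,\set{M}$. The paths above stay in $C'$, since
$R_{-M}\nsubseteq S$ for $S\subseteq R_M$. Thus the same proof applies.
\end{proof}

\section{Pentagons in permutohedra}\label{S:Pent}

The goal of this section is statement~(2) in full.

\begin{theorem}\label{T:Main}
Let $m,n\geq0$. Some Tamari lattice has a sublattice isomorphic to $\sB(m,n)$
if and only if $\min\set{m,n}\leq1$. Some permutohedron has such a sublattice
if and only if $\min\set{m,n}\leq2$.
\end{theorem}

Consider distinct elements $a$ and $q=a\cup\set{(1,N)}$ of $\sP(N)$. Their
words differ only in the relative order of $1$ and $N$, so they have the form
\[
 a\colon\ \lambda\,1\,N\,\rho\,,\qquad\qquad q\colon\ \lambda\,N\,1\,\rho\,.
\]
The last letter $l$ of $\lambda$ and the first letter $r$ of $\rho$, when they
exist, will be called the \emph{neighbors}. Say that $c\in\sP(N)$ is
\emph{framed} if, in its word, $l$ precedes both $1$ and $N$, and $r$ follows
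both. In other words,
\[
 (1,l)\in c\,,\qquad(r,N)\in c\,,\qquad(l,N)\notin c\,,\qquad(1,r)\notin c\,.
\]
Conditions on a missing neighbor are dropped. Both $a$ and $q$ are framed.

\begin{lemma}\label{L:Pent}
Let $e\in\sP(N)$ satisfy $e\wedge q\leq a$ and $q\leq e\vee a$. Then
$c=e\wedge q$ and $d=e\vee a$ are not both framed.
\end{lemma}

\begin{proof}
Suppose that they are. Since $(1,N)\in e\vee a$, there is a path from $1$ to
$N$ with steps in $e\cup a$. One of its steps $(s,t)$ goes from a letter of
$\lambda1$ to a letter of $N\rho$.\footnote{Such a step corresponds to a
``peak'' in~\cite[Section~11]{SW13}.} This step is not in $a$, so
\[
 1\go{a}s\go{e}t\go{a}N\,.
\]

Assume that $s\neq1$, so that $s$ is a letter of $\lambda$. If $l\leq s$, then
$l\go{a}s$, whence $(l,N)\in d$, which is excluded. So $s<l$, and $(s,l)$ is
not in $a$, hence not in $c$. As $(1,l)\in c$, we get $(1,s)\in c$.

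Assume that $t\neq N$, so that $t$ is a letter of $\rho$. If $t\leq r$, then
$t\go{a}r$, whence $(1,r)\in d$, which is excluded. So $r<t$, and $(r,t)$ is
not in $a$, hence not in $c$. As $(r,N)\in c$, we get $(t,N)\in c$.

In all cases $1\go{c}s\go{e}t\go{c}N$. Since $c\leq e$, this proves that
$(1,N)\in e$.

Now reverse all words. The triple $(q^\cpl,a^\cpl,e^\cpl)$ satisfies the
assumptions made on $(a,q,e)$, with $l$ and $r$ exchanged, and with the framed
elements $d^\cpl$ and $c^\cpl$ in place of $c$ and $d$. Hence also
$(1,N)\in e^\cpl$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Main}}]
The conditions are sufficient by Proposition~\ref{P:Emb}, on passing to
intervals and duals.

For necessity, put $k=1$ in the case of Tamari lattices and $k=2$ in the case
of permutohedra, and suppose that $\sB(m,n)$ embeds although $m,n>k$. Take $N$
least such that some lattice homomorphism $\varphi$ from $\sB(m,n)$ to
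$\sA(N)$, respectively $\sP(N)$, has distinct values $a=\varphi(I)$ and
$q=\varphi(p)$. By minimality, $a$ and $q$ have the same restriction to
$[1,N-1]$, and also to $[2,N]$. Thus $q=a\cup\set{(1,N)}$. In the Tamari case,
\eqref{Eq:U} gives $(1,v)\in q$ for all $v>1$, so $\rho$ is empty. In either
case, there are at most $k$ neighbors.

For $i\in I$, the element $c_i=\varphi(I\setminus\set{i})\leq a$ is framed
unless it omits $(1,l)$ or $(r,N)$. Either pair consists of adjacent letters of
$a$, so its removal from $a$ leaves an element of $\sP(N)$. Any two of the
$c_i$ have join $a$, so at most one of them omits that pair. As $m>k$, some
$c_i$ is framed.

Dually, for $j\in J$, the element $d_j=\varphi(I\cup\set{j})\geq q$ is framed
unless it contains $(l,N)$ or $(1,r)$. These are pairs of adjacent letters of
$q$, and any two of the $d_j$ have meet~$q$. As $n>k$, some $d_j$ is framed.

For these $i$ and $j$, the element
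$e=\varphi\bigl((I\setminus\set{i})\cup\set{j}\bigr)$ satisfies
$e\wedge q=c_i$ and $e\vee a=d_j$. This contradicts Lemma~\ref{L:Pent}.
\end{proof}

\section{A preimage of $\sB(3,3)$ on twelve letters}\label{S:12}

It remains to prove the complementary statement~(3). The generators are those
of~\cite[Section~12]{SW13}. In place of a splitting identity and J\'onsson's
Lemma, we use a pair of maps $(f,g)$ of the kind that Santocanale and Wehrung
introduced later, under the name \emph{EA-duet}, in~\cite{SW18}.

\begin{theorem}\label{T:12}
For $U=\set{5,6,9,10,11}$, some sublattice of $\sA_U(12)$ maps homomorphically
onto $\sB(3,3)$.
\end{theorem}

\begin{proof}
The following sets are transitive and satisfy~\eqref{Eq:U}:
\begin{align*}
 a_1&=([1,4]\times\set{5})\cup(\set{8}\times[9,12])\cup\set{(2,3),(10,11)}\,,
 &b_1&=\set{(1,2)}\,,\\
 a_2&=\set{(3,4),(5,6),(5,9),(7,9),(8,9)}\,,&b_2&=\set{(6,7)}\,,\\
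 a_3&=\set{(4,5),(4,6),(4,8),(7,8),(9,10)}\,,&b_3&=\set{(11,12)}\,.
\end{align*}
Build $\sB(3,3)$ on $I=\set{a_1,a_2,a_3}$ and $J=\set{b_1,b_2,b_3}$. For
$x\in I\cup J$, let $\hat{x}$ be the join of the other five generators. Then
$x\nleq\hat{x}$, because $x$ contains a pair $(u,u+1)$ that lies in no other
generator. Define $f,g\colon\sB(3,3)\to\sA_U(12)$ by
\begin{align*}
 f(S)&=\bigvee S\quad(S\neq p)\,,&
 f(p)&=\bigwedge_jf(I\cup\set{b_j})\,,\\
 g(c)&=\bigwedge\setm{\hat{x}}{\set{x}\nleq c}\quad(c\neq I)\,,&
 g(I)&=\bigvee_ig(I\setminus\set{a_i})\,.
\end{align*}
Both maps preserve order. By Lemma~\ref{L:Join}, $f$ preserves joins and $g$
preserves meets. Also $f\leq g$. This is clear except at $I$ and $p$, where it
follows from $a_k\leq g(I\setminus\set{a_i})$ for $i\neq k$, and from
$f(I\cup\set{b_j})\leq\hat{b}_k$ for $j\neq k$.

We claim that $f(p)\nleq g(I)$. The three paths
\[
 1,2,3,4,8,12\,;\qquad1,5,6,7,8,12\,;\qquad1,5,9,10,11,12
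\]
show that $(1,12)\in f(p)$. Put $X=U\cup\set{1}$. If $(1,12)\in g(I)$, then
some pair $(s,t)$ with $s\in X$ and $t\notin X$ lies in some
$g(I\setminus\set{a_i})=\hat{a}_i\cap\hat{b}_1\cap\hat{b}_2\cap\hat{b}_3$. The
only pairs in the generators that leave $X$ are $(1,2)$, $(6,7)$, and
$(11,12)$, and only $(6,7)$ starts at $6$ or ends at~$7$. So
$(s,t)\in\hat{b}_2$ forces $s\neq6$, $t\neq7$, and either $s=1$ or $t=12$.
Likewise, $(s,t)\in\hat{b}_1$ forces $t\geq7$, and $(s,t)\in\hat{b}_3$ forces
$s\leq6$. Thus $(s,t)$ is $(1,8)$, $(1,12)$, or $(5,12)$. None of these lies in
any $\hat{a}_i$, as we see by listing the points reached from $1$ and from~$5$:
\[
 \begin{array}{c|ccc}
 &\hat{a}_1&\hat{a}_2&\hat{a}_3\\ \hline
 \text{from }1&\set{2}&\set{2,3,5}&\set{2,3,4,5,6,7,9}\\
 \text{from }5&\set{6,7,8,9,10}&\es&\set{6,7,9}
 \end{array}
\]
This proves the claim.

If $c\nleq c'$ in $\sB(3,3)$, then either $(c,c')=(p,I)$, or some $\set{x}$
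lies below $c$ but not below $c'$, in which case $x\leq f(c)$ and
$g(c')\leq\hat{x}$. Either way, $f(c)\nleq g(c')$. The nonempty intervals
$[f(c),g(c)]$ are therefore pairwise disjoint. Since $f$ preserves joins and
$g$ preserves meets, their union is a sublattice, and sending each
$[f(c),g(c)]$ to $c$ is a surjective lattice homomorphism.
\end{proof}

\section{A problem}\label{S:Pb}

The two neighbors of Section~\ref{S:Pent} correspond to the two neighbors of a
vertex in a Coxeter diagram of type~A. This suggests a question that we leave
unanswered. Let $W$ be a finite Coxeter group whose diagram has maximal degree
$k\geq1$. Is $\sB(k+1,k+1)$ always excluded as a sublattice of the weak order
on $W$?

\end{document}
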